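\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\Nb}{\mathbb{N}}
\newcommand{\Eb}{\mathbb{E}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\pf}{\noindent{\it Proof. }}
\newcommand{\fin}{\hfill$\blacksquare$\medskip}
\let\e=\varepsilon

\newtheorem{thm}{Theorem}[section]
\newtheorem{rmk}[thm]{Remark}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}

\begin{document}

\title{\bf Finite compression of porous elastic bodies\\ and application to light columns}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
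\noindent A bound valid for every microgeometry is obtained for the homogenized energy of a
porous hyperelastic material under finite compression. If the solid fills a fraction $\rho$ of
$\Rb^N$, this energy is at most $C\rho^{1+\alpha}$ with $\alpha>0$, even when interpenetration
is forbidden. Thus no hierarchy of scales leads to an almost linear law. Nested lattices are
shown to reach every exponent larger than $N/(N-1)$, and the optimal coercivity constant is
proved to follow a power law whose exponent depends only on $N$. An application to the least
volume of a globally stable column is given.

\vspace{0.3cm}
\noindent{\bf MSC 2020:} 49J45, 74B20, 74G60, 74P05, 74Q20.
\end{abstract}

\section{Introduction}

\noindent We consider a periodic elastic body made mostly of void, and we ask how much energy it
can be made to store under a compression of order one when its geometry may be chosen at will.
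Neither the regularity of this geometry nor the number of its length scales is restricted. The
book of Braides and Defranceschi \cite{BD} contains the background on nonconvex homogenization,
and that of Gibson and Ashby \cite{GA} the mechanics of cellular solids.

Let $N\geq2$ and $Q:=(0,1)^N$. The solid occupies a measurable set $E\subset\Rb^N$ which is
{\it periodic}, that is, invariant under $\Zb^N$, and whose density is $\rho(E):=|E\cap Q|$. Its
stored energy is a Borel function $W:\Rb^{N\times N}\to[0,+\infty]$, and the effective energy of
the porous material is
\begin{equation}\label{WE}
W_E(F):=\inf_{k\geq1}\ \inf_\phi\left\{\frac1{k^N}\int_{E\cap kQ}W(F+\nabla\phi)\,dx:\ 
\phi\in W^{1,2}_{\rm per}(kQ;\Rb^N)\right\}.
\end{equation}
This is the formula of Braides \cite{Br} and M\"uller \cite{Mu} which, under standard growth
conditions, describes the $\Gamma$-limit as the period tends to zero. We write $\|F\|$ for the
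operator norm, we set $\delta(F):=\dist(F,SO(N))$, and we call $F$ a {\it compression} if
$\|F\|\leq1$ and $\det F>0$.

The choice $\phi=0$ gives the Voigt bound $W_E\leq\rho W$ (see Ogden \cite{Og}). It has the right
order in $\rho$ for infinitesimal strains and for dilations, as a triangulated lattice shows. In
compression thin members buckle, and the classical scalings are $\rho^3$ for planar honeycombs and
$\rho^2$ for open-cell foams \cite{GA}. Lakes \cite{La} observed that much of this loss can be
recovered by making the members themselves porous. Farr \cite{Fa} designed in this way columns of
volume $f^{1-o(1)}$ that carry a small load $f$, and Farr and Mao \cite{FM} obtained frames with
$G$ levels whose crush pressure scales like $\rho^{(G+2)/(G+1)}$. These authors raised the problem
of the best performance among all geometries, and pointed out the lack of mathematical tools to
address it.

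The above estimates concern the first bifurcation of a perfect structure. Cellular solids, however,
crush by localization, and the relevant stress is then the Maxwell stress, which is found by
comparing energies and may lie far below the bifurcation load (see Lakes, Rosakis and Ruina
\cite{LRR} and Hunt et al.\ \cite{H}). It is this mean stress that $W_E(F)/\delta(F)$ measures. The
question is therefore whether some sequence of geometries achieves $W_E(F)=\rho^{1+o(1)}$ at a
fixed compression $F$. As far as we know, no bound valid for all geometries has improved on the
exponent $1$. Few bounds of any kind are available at finite strain (see Milton \cite{Mi} and the
discussion of Problem 12 in Bogdan \cite{Bo}), and the theory of structures of vanishing mass
(Babadjian, Iurlano and Rindler \cite{BIR}, Gennaioli and Rindler \cite{GR}) rests on linear
equilibrium equations, which do not detect buckling.

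We will use the following hypotheses, in which $C_0\geq1$ and $q\geq1$ are fixed:
\begin{itemize}
\item[$(H_1)$] $W(F)\leq C_0\,\delta(F)^2\big(1+(\det F)^{-q}\big)$ whenever $\det F>0$;
\item[$(H_2)$] $W(F)\geq\delta(F)^2/C_0$ for all $F\in\Rb^{N\times N}$.
\end{itemize}
Both hold, for instance, if $W(F)=\delta(F)^2+|\log\det F|^2$ for $\det F>0$ and $W=+\infty$
elsewhere. The main result of Section \ref{upper} answers the question in the negative.

\begin{thm}\label{main}
Let $W$ satisfy $(H_1)$. There exist $\alpha=\alpha(N,q)>0$ and $C=C(N,q,C_0)$ with the following
property. For every periodic measurable set $E$ and every compression $F$ there is an orientation
preserving bi-Lipschitz homeomorphism $y$ of $\Rb^N$ such that $y(x)-Fx$ is $Q$-periodic, vanishes
on $\partial(z+Q)$ for some $z\in Q$, and
\begin{equation}\label{mainest}
W_E(F)\leq\int_{E\cap Q}W(\nabla y)\,dx\leq C\,\rho(E)^{1+\alpha}\,\frac{\delta(F)}{(\det F)^{q}}.
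\end{equation}
\end{thm}

\noindent Since $y$ is one-to-one on the whole space, neither the solid nor the pores
interpenetrate. The estimate also shows that a response of order $\rho\,\delta(F)^2$ cannot
persist beyond compressive strains of order $\rho^\alpha$.

Let us outline the proof. As in convex integration (see M\"uller and \v Sver\'ak \cite{MS}), we
repeatedly replace affine pieces of a map by finer ones. Two kinds of perturbations are used. The
first is an ordinary oscillation, which ignores $E$. The second is the gradient of a convex
function whose Hessian is of order one on $E$, and it is available as long as $E$ has small density
at the current scale. We construct an auxiliary energy $v$ such that, at every matrix, one of the
two lowers the expected value of $v$ by a fixed factor. Each step raises the density seen from a
point of $E$ by a factor which is bounded on average, provided that density is measured in
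ellipsoids adapted to the current gradient. Hence about $\log(1/\rho)$ steps can be performed, and
this produces the power $\rho^\alpha$.

Maps that distort an arbitrary small planar set were built by Alberti, Cs\"ornyei and Preiss
\cite{ACP} and by Fischer and Kneuss \cite{FK}. In higher dimension, G\'asp\'ar \cite{Ga} has
recently used proximal maps of convex functions to solve Laczkovich's problem. Lemma \ref{convex}
below is a statement of the same nature, and we include its proof without any claim of priority.
Our contribution is the energy $v$ and the iteration.\\

In Section \ref{lower} we turn to lower bounds. The first one shows that a hierarchy of scales does
improve the classical exponents.

\begin{thm}\label{lattice}
Let $W$ satisfy $(H_2)$ and let $\gamma>N/(N-1)$. There exists $c>0$ such that for every
$\rho\in(0,1]$ one can find a closed periodic set $E$ with $\rho(E)\leq\rho$ and
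$$W_E(F)\geq c\,\rho^\gamma\,\delta(F)^2\quad\text{for all }F\in\Rb^{N\times N}.$$
\end{thm}

\noindent The limiting exponents, $2$ in the plane and $3/2$ in space, are those found in \cite{GA}
for the collapse of {\it plastic} honeycombs and foams. Finally, consider the coercivity constant
of a geometry and its optimal value,
$$\K(E):=\inf_{F\notin SO(N)}\frac{W_E(F)}{\delta(F)^2},\qquad
\K^*(\rho):=\sup\{\K(E):\ E\text{ closed and periodic},\ \rho(E)\leq\rho\}.$$

\begin{thm}\label{exponent}
There exists a number $\gamma_N$, depending only on $N$, such that
$$\lim_{\rho\to0}\frac{\log\K^*(\rho)}{\log\rho}=\gamma_N$$
whenever $\delta^2/C_0\leq W\leq C_0\,\delta^2$. Moreover $1<\gamma_N\leq N/(N-1)$.
\end{thm}

\begin{rmk}{\rm
We do not determine $\gamma_N$, and the exponent $\alpha$ given by our proof is very small. All the
statements concern global minimization. They do not contradict the bifurcation loads computed in
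\cite{Fa,FM}, but they show that a slightly deformed state carrying such a load is at best
metastable. This is made precise for columns in Section \ref{columns}.}
\end{rmk}

As for notation, $|\cdot|$ is the Euclidean norm of a vector or a matrix, or the Lebesgue measure
of a set. For a bounded open set $U$ we put $r_U(x):=\dist(x,\Rb^N\setminus U)$. Expectation is
denoted by $\Eb$, and the constants $c$, $C$ may change from line to line.

\section{The upper bound}\label{upper}

\noindent This section contains the proof of Theorem \ref{main}. The auxiliary energy is studied in
Subsection \ref{aux}, the two perturbations are built in Subsection \ref{fields}, and they are
iterated in Subsection \ref{iter}. Unless otherwise stated, constants depend only on $N$ and $q$.

\begin{rmk}\label{glue}{\rm
A continuous map which vanishes outside an open set, and is locally $L$-Lipschitz inside it, is
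$L$-Lipschitz. Similarly, let $U_j$ be disjoint open sets and let $\Psi_j$ be $L$-bi-Lipschitz
homeomorphisms of $\Rb^N$ equal to the identity outside $U_j$. Then the map equal to $\Psi_j$ on
each $U_j$, and to the identity elsewhere, is an $L$-bi-Lipschitz homeomorphism. Both facts follow
by cutting a segment at a boundary point.}
\end{rmk}

\subsection{An auxiliary energy}\label{aux}

\noindent Let $\B:=\{F:\|F\|<1,\ \det F>0\}$. For $F\in\B$ we denote by $s_1\leq\dots\leq s_N$ its
singular values, and we set $p_i:=(1-s_i^2)^{1/2}$,
$$S:=(F^TF)^{1/2},\qquad P=P_F:=(I-F^TF)^{1/2},\qquad F[Z]:=F(I+PZP).$$
Since $P$ and $S$ commute,
\begin{equation}\label{DF}
I-F[Z]^TF[Z]=P\,D_F(Z)\,P,\qquad D_F(Z):=I-S^2Z-Z^TS^2-Z^TS^2P^2Z.
\end{equation}
If $|Z|\leq1/4$ then $\|D_F(Z)-I\|\leq3/4$, and therefore
\begin{equation}\label{equiv}
F[Z]\in\B,\qquad \tfrac12|P_F\xi|\leq|P_{F[Z]}\xi|\leq2|P_F\xi|\quad\text{for all }\xi\in\Rb^N.
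\end{equation}

Let $\e:=4^{-2q-3}/N$. Fix $\eta\in C^\infty([0,1])$ such that $\eta(s)=s$ on $[0,1-2\e]$,
$0<\eta'\leq1$ on $[0,1-\e)$, and $\eta'=0$ on $[1-\e,1]$. For $F\in\B$ define
$$v_1(F):=\begin{cases}4^{q+1}\sqrt{1-\det F}&\text{if }\det F\geq1/4,\\ +\infty&\text{otherwise},\end{cases}
\qquad v_2(F):=\prod_{i=1}^N\eta(s_i)^{-q},$$
and
$$v(F):=\min\{v_1(F),v_2(F)\}\,(\det P_F)^{-2\beta},$$
where $\beta\in(0,1]$ is chosen below. From $(1-2\e)s\leq\eta(s)\leq s$ and $2\e Nq\leq1/2$ we get
$(\det F)^{-q}\leq v_2(F)\leq2(\det F)^{-q}$. We also have
\begin{equation}\label{dets}
1-s_1\leq1-\det F\leq N(1-s_1)
\end{equation}
and $\delta(F)^2\leq N(1-s_1)^2$. It follows that
\begin{equation}\label{vbounds}
\frac{\delta(F)^2}{(\det F)^q}\leq Nv(F),\qquad\frac1{(\det F)^q}\leq4^q+v(F),\qquad
v(F)\leq\frac{2}{(\det F)^q(\det P_F)^2}.
\end{equation}

The next lemma says that, at each matrix, $v$ can be lowered either to second order along a
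rank-one line, or to first order along any nonnegative Hessian.

\begin{lemma}\label{alternative}
There exist $\beta\in(0,1]$, $t_0\in(0,1/4]$ and $c_1,C_1>0$ such that to each $F\in\B$ one can
associate a smooth function $V_F$ on $\{|Z|\leq t_0\}$ satisfying
$$V_F(0)=1,\qquad\|V_F\|_{C^3}\leq C_1,\qquad v(F[Z])\leq v(F)\,V_F(Z),$$
and one of the following conditions:
\begin{itemize}
\item[(a)] $D^2V_F(0)[M,M]\leq-c_1$ for some rank-one matrix $M$ with $|M|=1$;
\item[(b)] there is $M\in O(N)$ such that $DV_F(0)[MH]\leq-c_1\tr H$ for all symmetric $H\geq0$.
\end{itemize}
\end{lemma}

\pf For $R,R'\in SO(N)$ we have $(R'FR)[Z]=R'\,F[RZR^T]\,R$, so we may assume that
$F=\diag(s_1,\dots,s_N)$. Let $i=1$ if $v_1(F)\leq v_2(F)$ and $i=2$ otherwise, and set
$$Y_F(Z):=\frac{v_i(F[Z])}{v_i(F)},\qquad V_F(Z):=Y_F(Z)\,(\det D_F(Z))^{-\beta}.$$
Then $v(F[Z])\leq v(F)V_F(Z)$ by (\ref{DF}). The function $\log\det D_F$ is bounded in $C^3$ on
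$\{|Z|\leq1/4\}$, uniformly in $F$.

Let us check the bound on $Y_F$. If $i=1$ then $\det F>1/2$, because $v_1>2\cdot4^q\geq v_2$ when
$1/4\leq\det F\leq1/2$. Thus $\det F[Z]\geq1/4$ for $t_0$ small, and
\begin{equation}\label{Y1}
Y_F(Z)^2=1+\frac{\det F}{1-\det F}\big(1-\det(I+PZP)\big).
\end{equation}
This polynomial has bounded coefficients, since $\|P\|^2\leq2(1-\det F)$ by (\ref{dets}), and it
exceeds $1/2$ for $t_0$ small. If $i=2$ then
\begin{equation}\label{Y2}
\log Y_F(Z)=-q\log\det(I+PZP)+\tr g(F[Z]^TF[Z])-\tr g(F^TF),
\end{equation}
where $g(s^2):=-q\log(\eta(s)/s)$. As $g$ vanishes near $0$, it extends to a smooth function on
$\Rb$, and $\tr g(\cdot)$ is smooth on symmetric matrices. In both cases $V_F$ is bounded in $C^3$,
uniformly in $F$ and $\beta$. Note also that $i=2$ implies $s_1\leq1-3\e$, for otherwise
(\ref{dets}) would give $v_1(F)<1\leq v_2(F)$.

We distinguish three cases, with a number $\zeta\in(0,\e)$ that is fixed in the second one.

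{\it Case 1: $i=1$.} By (\ref{Y1}) and (\ref{dets}), $Y_F(t\,e_1\otimes e_1)=\sqrt{1-bt}$ with
$b=p_1^2\det F/(1-\det F)\geq1/(2N)$. The second derivative at $t=0$ is at most $-1/(16N^2)$.

{\it Case 2: $i=2$ and $s_j\in[1-\e-\zeta,1-\e]$ for some $j$.} Then $s_1<s_j$. Let
$\mu:=(2q+2)^{-1/2}$ and consider the rank-one matrix
$$A:=\mu\,e_1\otimes e_1+e_1\otimes e_j-e_j\otimes e_1-\mu^{-1}e_j\otimes e_j.$$
The matrix $Z_0:=P^{-1}AP^{-1}$ has rank one, $|Z_0|\leq|A|/\e$, and $F[tZ_0]=F(I+tA)$. Along this
line only two singular values $s_1(t)<s_j(t)$ vary, and they satisfy
$$\big(s_j(t)\pm s_1(t)\big)^2=\big(s_j(1-t/\mu)\pm s_1(1+\mu t)\big)^2+(s_j\pm s_1)^2t^2.$$
Consequently
$$s_1(t)=s_1\big(1+\mu t+\tfrac12t^2\big)+o(t^2),\qquad s_j(t)=s_j\big(1-t/\mu+\tfrac12t^2\big)+o(t^2).$$
For small $t$,
$$Y_F(tZ_0)=\Big(\frac{s_1(t)}{s_1}\Big)^{-q}\Big(\frac{\eta(s_j(t))}{\eta(s_j)}\Big)^{-q}.$$
At $t=0$ the first factor has first derivative $-q\mu$ and second derivative
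$q(q+1)\mu^2-q=-q/2$. The first two derivatives of the other factor are bounded by
$C(|\eta'(s_j)|+|\eta''(s_j)|)$, which tends to zero with $\zeta$. We fix $\zeta$ so that the second
derivative of the product is at most $-1/4$.

In Cases 1 and 2 the factor $(\det D_F)^{-\beta}$ changes the second derivatives at $0$ by at most
$C\beta$. Hence (a) holds for $\beta$ small enough.

{\it Case 3: $i=2$ and no $s_j$ belongs to $[1-\e-\zeta,1-\e]$.} By (\ref{DF}) and (\ref{Y2}),
$$DV_F(0)[Z]=\sum_{j=1}^Nb_jZ_{jj},\qquad b_j:=2\beta s_j^2-q\,p_j^2\,\frac{s_j\eta'(s_j)}{\eta(s_j)}.$$
If $s_j>1-\e$ then $b_j\geq\beta$. The function $(1-s^2)s\eta'(s)/\eta(s)$ has a positive lower bound
on $(0,1-\e-\zeta]$, so that $b_j\leq-\beta$ for the remaining indices if $\beta$ is small. Then (b)
holds with $M:=-\diag(\operatorname{sign}b_j)$. \fin

\subsection{Piecewise affine fields adapted to a set}\label{fields}

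\noindent We start with the convex function mentioned in the Introduction. The way in which the
convex envelope is used below is classical (see e.g.\ Kirchheim and Kristensen \cite{KK}).

\begin{lemma}\label{convex}
Let $A\subset\Rb^N$ be a bounded open set and let $|A|=|B(0,R)|$. There exists
$\psi\in C^{1,1}(\Rb^N)$ such that $|\nabla\psi|\leq R$, $0\leq D^2\psi\leq I$ a.e., and
$\tr D^2\psi\geq1$ a.e.\ in $A$.
\end{lemma}

\pf Assume $A\neq\emptyset$. By the theorems of Brenier and McCann (Theorems 2.12 and 4.8 in Villani
\cite{Vi}) there is a convex function $\varphi$ with $|\nabla\varphi|\leq R$ and $\det D^2\varphi=1$
a.e.\ in $A$, the Hessian being taken in the sense of Alexandrov. Replacing $\varphi$ by the supremum
of its affine minorants of slope at most $R$, which does not change it on $A$, we may suppose that
it is $R$-Lipschitz on $\Rb^N$. Let $g^{**}$ be the convex envelope of $g(x):=|x|^2/2-\varphi(x)$ and
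put $\psi(x):=|x|^2/2-g^{**}(x)\geq\varphi(x)$.

Since $g$ is superlinear, each $x$ is a convex combination $\sum\lambda_kx_k$, with $\lambda_k>0$,
such that $g^{**}(x)=\sum\lambda_kg(x_k)$ and $g^{**}$ is affine on the convex hull of the $x_k$.
From $g^{**}(x+h)\leq\sum\lambda_kg(x_k+h)$ we get, choosing $\xi_k\in\partial\varphi(x_k)$,
$$\psi(x+h)-\psi(x)\geq\sum\lambda_k\big(\varphi(x_k+h)-\varphi(x_k)\big)\geq\Big(\sum\lambda_k\xi_k\Big)\cdot h.$$
Thus $\psi$ is convex and $R$-Lipschitz. As $|x|^2/2-\psi$ is convex too, $\psi\in C^{1,1}$ and
$0\leq D^2\psi\leq I$.

Let $x\in A$ be a point where $\varphi$ and $\psi$ are twice differentiable and
$\det D^2\varphi(x)=1$. If $\psi(x)=\varphi(x)$, then $D^2\psi(x)\geq D^2\varphi(x)$ and
$\tr D^2\psi(x)\geq N$. Otherwise some $x_k$ differs from $x$, so $x$ is interior to a segment on
which $g^{**}$ is affine. In the direction $e$ of this segment, $D^2\psi(x)e\cdot e=1$. \fin

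Next we make a Lipschitz field piecewise affine on an open set $O$, with pieces of size comparable
to $r_O$ and in random position. Fix a smooth probability density $\omega$ supported in $B(0,1)$.
For $\kappa>0$ and a bounded measurable function $G$ we set
$$G^\kappa(x):=\int G(x+\kappa\,r_O(x)\,\xi)\,\omega(\xi)\,d\xi,$$
so that $G^\kappa=G$ outside $O$.

\begin{lemma}\label{affine}
Let $O$ be a bounded open set, let $X^0:\Rb^N\to\Rb^N$ be $2$-Lipschitz and let
$0<\kappa\leq1/(20N)$. There exist a random Lipschitz map $X$, equal to $X^0$ outside $O$, and a
random open set $O'\subset O$ with $|O\setminus O'|=0$, such that $X$ is affine on each component of
$O'$,
\begin{equation}\label{aff}
|\nabla X-(\nabla X^0)^\kappa|\leq C\kappa\ \text{ a.e.},\qquad
\Eb\Big(\frac{r_O(x)}{r_{O'}(x)}\Big)^{1/2}\leq\frac C{\kappa^2}\ \text{ for all }x\in O.
\end{equation}
\end{lemma}

\pf Write $\overline X:=(X^0)^\kappa$, $G:=(\nabla X^0)^\kappa$ and $h:=\kappa^2r_O$. Since $r_O$ is
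$1$-Lipschitz, we have a.e.\ in $O$
$$|\overline X-X^0|\leq2\kappa r_O,\qquad|\nabla\overline X-G|\leq2\kappa,\qquad|\nabla G|\leq C/(\kappa r_O).$$
Hence, for every $x\in O$,
\begin{equation}\label{flat}
|\overline X(x')-\overline X(x)-G(x)(x'-x)|\leq C\kappa h(x)\quad\text{if }|x'-x|\leq17\sqrt N\,h(x).
\end{equation}
Choose $k_0\in\Zb$ with $2^{-k_0}\geq8\max h$, and let $z$ be uniformly distributed in $2^{-k_0}Q$.
For $k\geq k_0$ let $\mathcal T_k$ be the Kuhn triangulation with vertices $z+2^{-k}\Zb^N$. It is cut
out by the hyperplanes on which some $x_i-z_i$, or some $(x_i-z_i)-(x_j-z_j)$ with $i\neq j$, belongs
to $2^{-k}\Zb$. These triangulations are nested. Denoting by $I_k$ the nodal interpolation on
$\mathcal T_k$, we define in $O$
$$X:=I_{k_0}\overline X+\sum_{k>k_0}I_k\Big(1_{\{h\leq2^{-k}\}}\big(\overline X-I_{k-1}\overline X\big)\Big).$$

Fix $x\in O$ and let $m$ be the integer with $4h(x)\leq2^{-m}<8h(x)$. If $a$ is a vertex of a simplex
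of $\mathcal T_k$ that meets $B:=B(x,h(x))$, then $|h(a)-h(x)|\leq(h(x)+2^{-k})/4$. Thus
$h(a)\leq2^{-k}$ for $k\leq m$, while $h(a)>2^{-k}$ for $k\geq m+5$. It follows that, on $B$, the map
$X$ is the sum of $I_m\overline X$ and of the four terms with $m<k\leq m+4$. By (\ref{flat}),
$|\nabla I_m\overline X-G(x)|\leq C\kappa$ on $B$, and the nodal values of the four terms are at most
$C\kappa h(x)$. Therefore $|\nabla X-G|\leq C\kappa$ and $|X-X^0|\leq C\kappa r_O$ in $O$. By Remark
\ref{glue}, the extension of $X$ by $X^0$ is Lipschitz, and $\nabla X=\nabla X^0$ a.e.\ outside $O$.

Let $O'$ be the set of points of $O$ near which $X$ is affine. Then $B\setminus O'$ is contained in
the hyperplanes of $\mathcal T_{m+4}$. These form finitely many parallel families, each with spacing
at least $c\,h(x)$ and uniformly distributed offset. So the probability that $r_{O'}(x)<s\,r_O(x)$
is at most $Cs/\kappa^2$ for all $s>0$, which gives the second estimate in (\ref{aff}). All the
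quantities involved are Borel functions of $(x,z)$. \fin

From now on $E\subset\Rb^N$ is a nonempty open set, not necessarily periodic. For a bounded open set
$U$ and $x\in U$ we define
$$\theta_U(x):=\sup_{s\geq r_U(x)}\frac{|E\cap B(x,s)|}{|B(x,s)|}\in(0,1],\qquad\nu:=\frac1{2N}.$$
Doubling the radii, we see that
\begin{equation}\label{slow}
2^{-N}\theta_U(x)\leq\theta_U(x')\leq2^N\theta_U(x)\quad\text{if }|x'-x|\leq r_U(x)/2.
\end{equation}

\begin{proposition}\label{step}
There is $c_2=c_2(N)>0$, and for each $\kappa\in(0,1)$ there is $K=K(N,\kappa)\geq1$, such that the
following holds. Given $E$ and $U$, there exist a random Lipschitz map $X:\Rb^N\to\Rb^N$ vanishing
outside $U$, and a random open set $U'\subset U$ with $|(E\cap U)\setminus U'|=0$, such that $X$ is
affine on each component of $U'$ and
\begin{equation}\label{growth}
\Eb\,\theta_{U'}(x)^\nu\leq K\theta_U(x)^\nu\quad\text{for all }x\in E\cap U.
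\end{equation}
Moreover, we may require either one of the following properties:
\begin{itemize}
\item[(a)] for a prescribed rank-one matrix $M$ with $|M|=1$, we have $|\nabla X-\sigma M|\leq\kappa$
a.e., where $\sigma$ is a random function with $|\sigma|\leq1$, and $\Eb\,\sigma(x)=0$,
$\Eb\,\sigma(x)^2\geq c_2$ for all $x\in U$;
\item[(b)] $|\nabla X-H|\leq\kappa$ a.e., where $H$ is a random field of symmetric matrices with
$0\leq H\leq I$, and $\Eb\tr H(x)\geq c_2$ for all $x\in E\cap U$ such that $\theta_U(x)\leq1/K$.
\end{itemize}
\end{proposition}

\pf Take a maximal family of points $x_i\in U$ for which the balls $B(x_i,r_i/64)$, $r_i:=r_U(x_i)$,
are disjoint. Then the balls $B(x_i,r_i/16)$ cover $U$. Two balls $B_i:=B(x_i,r_i/4)$ that meet have
comparable radii, so the indices can be split into $n_0=n_0(N)$ classes, within each of which the
$B_i$ are disjoint. Let $J$ be one of these classes, chosen uniformly at random. Take
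$\chi_i\in C_c^\infty(B_i;[0,1])$ equal to $1$ on $B(x_i,r_i/8)$, with $|\nabla\chi_i|\leq C/r_i$.
Below $L$ is large and $\kappa'\leq1/(20N)$ is small. They are chosen in this order, depending only
on $N$ and $\kappa$.

{\it Step 1. (Property (a))} Write $M=a\otimes b$ with unit vectors $a$, $b$, and let $\vartheta$ be
uniformly distributed in $(0,2\pi)$ and independent of $J$. Put
$$X^0:=\sum_{i\in J}\chi_i\,\frac{r_i}L\sin\Big(\frac{L\,b\cdot x}{r_i}+\vartheta\Big)a,\qquad
\sigma:=\sum_{i\in J}\chi_i\cos\Big(\frac{L\,b\cdot x}{r_i}+\vartheta\Big).$$
In $U$ we have $\Eb\,\sigma=0$, $\Eb\,\sigma^2\geq1/(2n_0)$, $|\nabla X^0-\sigma M|\leq C/L$ and
$|\nabla\sigma|\leq CL/r_U$. Lemma \ref{affine}, applied with $O:=U$ and the parameter $\kappa'$,
gives $X$ and $U':=O'$ with $|\nabla X-\sigma M|\leq C/L+CL\kappa'\leq\kappa$.

{\it Step 2. (Property (b))} Let $O$ be the union of $E\cap U$ and of all the balls $B(x,s)$ such that
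\begin{equation}\label{stop}
x\in U,\qquad s\leq r_U(x)/8,\qquad|E\cap B(x,s)|>L\,\theta_U(x)\,|B(x,s)|.
\end{equation}
We claim that
\begin{equation}\label{thetaO}
\theta_O\leq16^NL\,\theta_U\quad\text{in }O.
\end{equation}
Indeed, let $x\in O$ and $s\geq r_O(x)$. If $s\leq r_U(x)/16$, the ball $B(x,2s)$ is not contained in
$O$, so the density of $E$ in it is at most $L\theta_U(x)$. If $s>r_U(x)/16$, the density of $E$ in
$B(x,16s)$ is at most $\theta_U(x)$. This proves (\ref{thetaO}).

If a ball satisfying (\ref{stop}) meets $B_i$, then $|x-x_i|\leq r_i/2$ and the ball lies in
$B(x_i,r_i)$. By (\ref{slow}) and Vitali's covering lemma, the union of these balls has measure at most
$$\frac{10^N|E\cap B(x_i,r_i)|}{L\,\theta_U(x_i)}\leq\frac{Cr_i^N}L.$$
Consequently $|O\cap B_i|\leq Cr_i^N/L$ whenever $\theta_U(x_i)\leq1/L$. For such $i$ let $\psi_i$ be
given by Lemma \ref{convex} with $A=O\cap B_i$, and let $\psi_i:=0$ for the other indices. Set
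$$X^0:=\sum_{i\in J}\chi_i\nabla\psi_i,\qquad H^0:=\sum_{i\in J}\chi_iD^2\psi_i.$$
Then $0\leq H^0\leq I$ and $|\nabla X^0-H^0|\leq CL^{-1/N}$. We apply Lemma \ref{affine} on $O$ with
the parameter $\kappa'$, and we put $U':=O'$ and $H:=(H^0)^{\kappa'}$. We obtain $0\leq H\leq I$ and
$|\nabla X-H|\leq CL^{-1/N}+C\kappa'\leq\kappa$.

Let $x\in E\cap U$ satisfy $\theta_U(x)\leq2^{-N}/L$, and take $i$ with $x\in B(x_i,r_i/16)$. Then
$\theta_U(x_i)\leq1/L$ by (\ref{slow}), and $B(x,\kappa'r_O(x))\subset O\cap B(x_i,r_i/8)$. Thus
$\tr H(x)\geq1$ when $i\in J$, an event of probability $1/n_0$.

{\it Step 3.} In both constructions $E\cap U\subset O$ and (\ref{thetaO}) holds. Since
$\theta_{U'}\leq(r_O/r_{U'})^N\theta_O$ in $U'$ and $N\nu=1/2$, estimate (\ref{growth}) follows from
(\ref{aff}) for $K\geq2^NL$ large enough. \fin

\subsection{Iteration over the scales}\label{iter}

\noindent For $F\in\B$ and $x\in U$, let $\theta_{U,F}(x)$ be the supremum of
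$|E\cap\mathcal E|/|\mathcal E|$ over those ellipsoids
$$\mathcal E=\{x':|P_F(x'-x)|\leq s\},\quad s>0,$$
that are not contained in $U$. This is the function $\theta$ associated with the sets $P_FE$ and
$P_FU$, evaluated at $P_Fx$. It does not change if $U$ is replaced by its component containing $x$.
By (\ref{equiv}),
\begin{equation}\label{change}
\theta_{U,F[Z]}\leq4^N\theta_{U,F}\quad\text{if }|Z|\leq1/4.
\end{equation}

\begin{proposition}\label{induction}
There exist $\lambda\in(0,1)$ and $\Lambda>1$, depending only on $N$ and $q$, with the following
property. For every integer $k\geq0$, every bounded open set $U$ and every $F\in\B$ there is a
$2^k$-bi-Lipschitz homeomorphism $\Psi$ of $\Rb^N$, equal to the identity outside $U$, such that
$y:=F\Psi$ satisfies $\nabla y\in\B$ a.e.\ and
\begin{equation}\label{ind}
\int_{E\cap U}v(\nabla y)\,dx\leq v(F)\int_{E\cap U}\big(\lambda^k+\Lambda^k\theta_{U,F}^\nu\big)\,dx.
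\end{equation}
\end{proposition}

\pf We first analyze a single perturbation, and then argue by induction on $k$.

{\it Step 1.} Let $0<t\leq t_0/(\sqrt N+1)$, $\kappa:=t^2$ and $P:=P_F$. Let $M$ be the matrix given
by Lemma \ref{alternative}. We apply Proposition \ref{step} to the sets $PE$ and $PU$, requiring (a)
or (b) according to the condition that holds in that lemma. In case (b) we replace the resulting
field $X$ by $MX$. We denote the resulting open set by $PU'$, and we define
$$\Psi_0(x):=x+tPX(Px),\qquad Z(x):=t\nabla X(Px),\qquad F'(x):=F[Z(x)].$$
Since $|Z|\leq t_0\leq1/4$, the map $\Psi_0$ is a $2$-bi-Lipschitz homeomorphism, equal to the
identity outside $U$. The gradient of $F\Psi_0$ is $F'$, which belongs to $\B$ and is constant on each
component of $U'$.

Write $\theta:=\theta_{U,F}$. In case (a) we have $Z=t\sigma M+O(t^3)$, and in case (b)
$Z=tMH+O(t^3)$. For a.e.\ $x\in E\cap U$ with $\theta(x)\leq1/K$, Taylor's formula gives respectively
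$$\Eb\,V_F(Z(x))\leq1-\tfrac12c_1c_2t^2+Ct^3\qquad\text{or}\qquad\Eb\,V_F(Z(x))\leq1-c_1c_2t+Ct^2.$$
We now fix $t$ so small that both right-hand sides are bounded by some $\lambda\in(0,1)$. This also
fixes $K$. At the points where $\theta>1/K$ we use $V_F\leq C_1\leq C_1K\theta^\nu$. Setting
$\theta'(x):=\theta_{U',F'(x)}(x)$, and recalling (\ref{growth}) and (\ref{change}), we obtain a.e.\ in
$E\cap U$
\begin{equation}\label{drift}
\Eb\,v(F')\leq v(F)\big(\lambda+C_1K\theta^\nu\big),\qquad
\Eb\big[v(F')(\theta')^\nu\big]\leq2C_1K\,v(F)\,\theta^\nu.
\end{equation}

{\it Step 2.} Let $\Lambda:=3C_1K$. For $k=0$ we take $\Psi(x)=x$. Assume that the statement holds for
some $k$ and for all $U$ and $F$. By (\ref{drift}) and Fubini's Theorem, there is a realization of
Step 1 for which
\begin{equation}\label{real}
\int_{E\cap U}v(F')\big(\lambda^k+\Lambda^k(\theta')^\nu\big)\,dx\leq
v(F)\int_{E\cap U}\big(\lambda^{k+1}+\Lambda^{k+1}\theta^\nu\big)\,dx.
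\end{equation}
Let $U_j$, $j\geq1$, be the components of $U'$, and let $F_j$ be the value of $F'$ on $U_j$. The
induction hypothesis for $(U_j,F_j)$ provides homeomorphisms $\Psi_j$, which we glue into a single
$2^k$-bi-Lipschitz homeomorphism $\Psi'$ by Remark \ref{glue}. Set $\Psi:=\Psi_0\circ\Psi'$. The
gradient of $y=F\Psi$ equals $F_j\nabla\Psi_j$ a.e.\ in $U_j$, and $F'$ a.e.\ outside $U'$, so it
belongs to $\B$. Since the sets $U_j$ cover almost all of $E\cap U$, summing the estimates (\ref{ind})
for $(U_j,F_j)$ and using (\ref{real}) we get (\ref{ind}) with $k+1$ in place of $k$. \fin

\noindent{\it Proof of Theorem \ref{main}.} We may suppose that $\rho:=\rho(E)>0$. Enlarging $E$ at
the cost of doubling its density, we may also suppose that it is open. Let $\tau\in(0,1/2]$ and
$F_\tau:=(1-\tau)F\in\B$. Then $\tau I\leq P_{F_\tau}^2\leq I$, so that
$v(F_\tau)\leq C\tau^{-N}(\det F)^{-q}$ by (\ref{vbounds}).

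Take $U:=z+Q$. By periodicity $|E\cap B(x,s)|\leq\rho\,(2s+1)^N$, whence
$$\theta_{U,F_\tau}\leq\tau^{-N/2}\theta_U\leq C\tau^{-N/2}\rho\,r_U^{-N}.$$
Moreover
$$\int_Q\int_{E\cap(z+Q)}r_{z+Q}^{-1/2}\,dx\,dz=\rho\int_Qr_Q^{-1/2}\,dx=C\rho,$$
and so we can choose $z\in Q$ such that
$\int_{E\cap U}\theta_{U,F_\tau}^\nu\,dx\leq C\tau^{-1}\rho^{1+\nu}$. Let $k\geq0$ be the largest
integer with $\Lambda^k\leq\rho^{-\nu/2}$. Then $\lambda^k+\Lambda^k\rho^\nu\leq C\rho^{\alpha_0}$ for
some $\alpha_0=\alpha_0(N,q)>0$, and Proposition \ref{induction} yields $y_0=F_\tau\Psi$ with
$$\int_{E\cap U}v(\nabla y_0)\,dx\leq C\tau^{-N-1}\rho^{1+\alpha_0}(\det F)^{-q}.$$

We repeat $\Psi(x)-x$ periodically outside $U$. By Remark \ref{glue}, $y:=F\Psi$ is then an
orientation preserving bi-Lipschitz homeomorphism with the required boundary values. In $U$ we have
$\nabla y=\nabla y_0/(1-\tau)$, so $(H_1)$ and (\ref{vbounds}) give
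$$W(\nabla y)\leq C\,\frac{\delta(\nabla y_0)^2+\tau^2}{(\det\nabla y_0)^q}\leq C\big(v(\nabla y_0)+\tau^2\big),$$
where $C$ now depends on $C_0$ as well. With $\alpha:=\alpha_0/(N+3)$ and $\tau:=\rho^\alpha/2$ we
conclude that
$$\int_{E\cap Q}W(\nabla y)\,dx\leq C\rho^{1+2\alpha}(\det F)^{-q}.$$
This proves (\ref{mainest}) when $\delta(F)\geq\rho^\alpha$. When $\delta(F)<\rho^\alpha$, it follows
from $(H_1)$ with $y(x)=Fx$. \fin

\section{Lower bounds and the optimal exponent}\label{lower}

\noindent Theorem \ref{lattice} is proved in Subsection \ref{nested} and Theorem \ref{exponent} in
Subsection \ref{exist}. By comparison it is enough to treat $W=\delta^2$, which we assume throughout
this section. We use the rigidity estimate of Friesecke, James and M\"uller \cite{FJM} in its $L^p$
form (see Section 2.4 in Conti and Schweizer \cite{CS}): if $1<p<\infty$, $D$ is a ball or a cube and
$y\in W^{1,p}(D;\Rb^N)$, then for some $R\in SO(N)$
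\begin{equation}\label{rigid}
\int_D|\nabla y-R|^p\,dx\leq C(N,p)\int_D\delta(\nabla y)^p\,dx.
\end{equation}
The mean value of a periodic function is denoted by $\langle\cdot\rangle$.

\subsection{Nested lattices}\label{nested}

\noindent Fix $p\in(1,2)$, on which constants may now depend, and for $\e>0$ let
$g_\e(s):=\min\{s^2,\e s^p\}$. Then $g_\e(Ls)\leq L^2g_\e(s)$ for $L\geq1$, and for any function
$f\geq0$
\begin{equation}\label{jensen}
g_\e\Big(\Big(\fint f^p\Big)^{1/p}\Big)\leq4\fint g_\e(f).
\end{equation}
Indeed, if $G(u):=g_\e(u^{1/p})$ then $G(u)/u$ is nondecreasing. So $u\mapsto\int_0^uG(s)s^{-1}ds$ is
convex and lies between $G/4$ and $G$, and Jensen's inequality applies.

Consider the Kuhn triangulation with vertices $\Zb^N$. For $t\in(0,1]$ and a simplex $T$, let $L_t(T)$
be the open $t$-neighborhood of the edges of $T$, and let $L_t:=\bigcup_TL_t(T)$. The measure of
$L_t(T)$ is comparable to $t^{N-1}$. Given $y\in W^{1,2}_{\rm loc}(\Rb^N;\Rb^N)$, we denote by $I_ty$
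the piecewise affine map whose value at $a\in\Zb^N$ is $\fint_{B(a,t)}y$.

\begin{lemma}\label{bar}
The gradient $G$ of $I_ty$ on $T$ satisfies
\begin{align}
g_{t^2}(\delta(G))&\leq C\fint_{L_t(T)}g_{t^{2-p}}(\delta(\nabla y))\,dx,\label{bar1}\\
1+\delta(G)^2&\leq C\fint_{L_t(T)}\big(1+\delta(\nabla y)^2\big)\,dx.\label{bar2}
\end{align}
\end{lemma}

\pf Put $u:=(\fint_{L_t(T)}\delta(\nabla y)^p)^{1/p}$ and $w:=\min\{1,u/t\}$. We claim that
\begin{equation}\label{claim}
\delta(G)\leq C(u+w^2).
\end{equation}
Divide an edge $[a,b]$ of $T$ by equally spaced points $a=x_0,\dots,x_n=b$, with spacing between $t/2$
and $t$. Let $R_i$ be a rotation given by (\ref{rigid}) on $B(x_i,t)$, the same one being used at a
vertex for all the edges through it. Let $y_i$ and $u_i^p$ be the averages of $y$ and
$\delta(\nabla y)^p$ on this ball. Consecutive balls overlap in a fixed fraction of their volume, so
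(\ref{rigid}) and the Poincar\'e Inequality give
$$|R_{i+1}-R_i|+t^{-1}|y_{i+1}-y_i-R_i(x_{i+1}-x_i)|\leq C(u_i+u_{i+1}).$$
By H\"older's Inequality, $t\sum u_i\leq Cu$. Hence all the rotations attached to the edges of $T$ lie
within $Cw$ of one of them, say $R$, and with $e:=b-a$
$$\Big|Ge-\frac1n\sum_{i=0}^{n-1}R_ie\Big|\leq Cu.$$
In particular $|G-R|\leq C(u+w)$. This implies (\ref{claim}) unless $u+w$ is small, in which case
$\det G>0$ and $|G|\leq C$. The vectors $R_ie$ have length $|e|$ and variance at most $Cw^2$, so that
$\big||Ge|^2-|e|^2\big|\leq C(u+w^2)$. As $e$ runs over the edges of $T$, the matrices $e\otimes e$
span the symmetric matrices. Thus $|G^TG-I|\leq C(u+w^2)$, and (\ref{claim}) follows.

Estimate (\ref{bar2}) is a consequence of (\ref{claim}) and H\"older's Inequality. Estimate
(\ref{bar1}) follows from (\ref{claim}) and (\ref{jensen}), because
$$g_{t^2}(u)\leq g_{t^{2-p}}(u)\qquad\text{and}\qquad
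g_{t^2}(w^2)\leq t^2w^2=\min\{t^2,u^2\}\leq g_{t^{2-p}}(u).$$
\fin

\noindent{\it Proof of Theorem \ref{lattice}.} Fix a number of levels $n\geq1$, on which constants may
depend. For $t\in(0,1]$ let
$$t_j:=t^{(1-p/2)^{n-j}}\quad(1\leq j\leq n),\qquad\Pi:=(t_1\cdots t_n)^{N-1}.$$
Set $\e_j:=t_j^{2-p}$ for $j\leq n$ and $\e_{n+1}:=t^2$, so that $\e_{j+1}=t_j^2$ for all $j\leq n$.

Starting from $E_{n+1}:=\Rb^N$, we define $E_j$ as the union of the sets $\ell_jL_{t_j}(T)$ over all
the simplices $T$ such that $\ell_jT$ meets $E_{j+1}$. Here $1/\ell_j$ is an integer, so large that the
union of these $\ell_jT$ has density at most $2\rho(E_{j+1})$. This is possible because
$|\partial E_{j+1}|=0$. Then $\rho(E_j)\leq Ct_j^{N-1}\rho(E_{j+1})$, and $E:=\overline{E_1}$ satisfies
$\rho(E)\leq C_2\Pi$ for some $C_2\geq1$.

Let $y_1(x):=Fx+\phi(x)$ with $\phi\in W^{1,2}_{\rm per}(kQ;\Rb^N)$, and let $y_{j+1}$ be obtained from
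$y_j$ by applying $I_{t_j}$ at the scale $\ell_j$. All the maps $y_j(x)-Fx$ are $kQ$-periodic. Summing
(\ref{bar1}) over the simplices, and using the bounded overlap of the sets $L_{t_j}(T)$, we get
$$t_j^{N-1}\big\langle1_{E_{j+1}}\,g_{\e_{j+1}}(\delta(\nabla y_{j+1}))\big\rangle\leq
C\big\langle1_{E_j}\,g_{\e_j}(\delta(\nabla y_j))\big\rangle.$$
Since $\langle\nabla y_{n+1}\rangle=F$, estimates (\ref{rigid}) on $kQ$ and (\ref{jensen}) give
$g_{t^2}(\delta(F))\leq C\langle g_{t^2}(\delta(\nabla y_{n+1}))\rangle$. As $g_{\e_1}(s)\leq s^2$, we
deduce that
\begin{equation}\label{low}
W_E(F)\geq c\,\Pi\,\min\{\delta(F)^2,\ t^2\delta(F)^p\}.
\end{equation}
The same argument, with (\ref{bar2}) in place of (\ref{bar1}), yields
$C_2\Pi+W_E(F)\geq c\,\Pi\,\delta(F)^2$. Using this for large $\delta(F)$, and (\ref{low}) otherwise, we
obtain $W_E\geq c\,\Pi\,t^2\delta^2$.

Finally, $\Pi=t^{(N-1)\Sigma}$ with $\Sigma:=\sum_{i=0}^{n-1}(1-p/2)^i$, and $\Sigma\to2$ as $p\to1$ and
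$n\to\infty$. We choose $p$ and $n$ so that $1+2/((N-1)\Sigma)\leq\gamma$, and then $t$ so that
$C_2\Pi=\rho$. This gives $\Pi\,t^2\geq\Pi^\gamma=c\rho^\gamma$. \fin

\subsection{Existence of the exponent}\label{exist}

\noindent Our aim is to show that coercivity constants multiply, up to a fixed factor, when one
geometry is nested inside another. We rely on the lower bound in the theorem of Braides and M\"uller
(Theorem 14.5 in \cite{BD}), in the following form. Let $f$ be continuous with
$0\leq f\leq C(1+|\cdot|^2)$, and let $f_E$ be defined as in (\ref{WE}). If $l_j\to\infty$ and
$u_j\rightharpoonup u$ in $W^{1,2}(D;\Rb^N)$ on a cube $D$, then
\begin{equation}\label{liminf}
\liminf_{j\to\infty}\int_D1_E(l_jx)f(\nabla u_j)\,dx\geq\int_Df_E(\nabla u)\,dx.
\end{equation}
To see this, apply the theorem to the coercive integrand $1_Ef+\e|\cdot|^2$ and let $\e\to0$.

\begin{lemma}\label{local}
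There is $c_3=c_3(N)>0$ with the following property. For every periodic measurable set $E$ and every
$\e>0$ there exists $l>0$ such that, for all cubes $D=x+lQ$ and all $y\in W^{1,2}(D;\Rb^N)$,
$$c_3\,\K(E)\,\delta\Big(\fint_D\nabla y\Big)^2\leq\fint_D\Big(1_E\,\delta(\nabla y)^2+\e\big(1+|\nabla y|^2\big)\Big).$$
\end{lemma}

\pf For $s\geq0$ let $\delta_s:=\dist(\cdot,s\,SO(N))$. We have $(\delta_s^2)_E\geq\K(E)\delta_s^2$ and,
by (\ref{rigid}),
\begin{equation}\label{c3}
c_3\,\delta_s\Big(\int_Q\nabla u\Big)^2\leq\int_Q\delta_s(\nabla u)^2\quad\text{for all }u\in W^{1,2}(Q;\Rb^N),
\end{equation}
with some $c_3=c_3(N)$. Both inequalities follow by scaling if $s>0$, and by passing to the limit if
$s=0$.

If the statement fails, there are counterexamples $y_j$ on cubes $D_j=x_j+l_jQ$, with $l_j\to\infty$
and, by periodicity, $x_j\in\overline Q$. Put $s_j:=(\fint_{D_j}(1+|\nabla y_j|^2))^{-1/2}$ and
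$u_j(x):=s_jy_j(l_jx)/l_j$ on $Q_j:=D_j/l_j$. Then $\int_{Q_j}|\nabla u_j|^2\leq1$ and
$$c_3\,\K(E)\,\delta_{s_j}\Big(\int_{Q_j}\nabla u_j\Big)^2>\int_{Q_j}1_E(l_jx)\,\delta_{s_j}(\nabla u_j)^2\,dx+\e.$$
Along a subsequence, $s_j\to s$ and $1_{Q_j}\nabla u_j\rightharpoonup1_Q\nabla u$ in $L^2(\Rb^N)$ for some
$u\in W^{1,2}(Q;\Rb^N)$. Since $\delta_{s_j}\to\delta_s$ uniformly, (\ref{liminf}) on cubes compactly
contained in $Q$ gives
$$c_3\,\K(E)\,\delta_s\Big(\int_Q\nabla u\Big)^2\geq\K(E)\int_Q\delta_s(\nabla u)^2\,dx+\e,$$
which contradicts (\ref{c3}). \fin

\begin{proposition}\label{product}
There exist $c_4>0$ and $C_4\geq1$, depending only on $N$, such that
$$\K^*(C_4\rho_1\rho_2)\geq c_4\,\K^*(\rho_1)\,\K^*(\rho_2)\quad\text{for all }\rho_1,\rho_2\in(0,1].$$
\end{proposition}

\pf Let $E_i$ be closed periodic sets with $\rho(E_i)\leq\rho_i$ and $\K_i:=\K(E_i)>0$. Note that
$\K_i\leq\rho_i$.

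{\it Step 1. (The nested set)} Let $A$ be a connected finite union of open balls containing
$(E_2\cap\overline Q)\cup\{0\}$, with $|A|\leq2\rho_2$. Fix $t\in(0,1]$ so small that
$\overline B(0,t)\subset A$ and $\rho(L_t)\leq\rho_1\rho_2$. For $m\in\Nb$ define
$$Z_m:=\{z\in\Zb^N:\dist(z,mE_1)\leq\sqrt m\},\qquad E^m:=L_t\cup\bigcup_{z\in Z_m}(z+A).$$
The set $E^m/m$ is periodic. Since $E_1$ is closed, its density is at most $5\rho_1\rho_2$ for $m$ large.

Let $y(x)-Fx\in W^{1,2}_{\rm per}(kmQ;\Rb^N)$ and set $e:=\langle1_{E^m}\delta(\nabla y)^2\rangle$. Take
$\chi\in C_c^\infty(A;[0,1])$ equal to $1$ on $E_2\cap\overline Q$, and put
$$\tilde y:=I_ty+\chi_m(y-I_ty),\qquad\chi_m:=\max_{z\in Z_m}\chi(\cdot-z).$$
Then $\tilde y=y$ on $E_2\cap(z+\overline Q)$ for all $z\in Z_m$. As $A$ is connected, the Poincar\'e
Inequality bounds the $L^2$ norm of $y-I_ty(z)$ on $z+\operatorname{supp}\chi$ by a multiple of the $L^2$
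norm of $\nabla y$ on $z+A$. The gradient of $I_ty$, and thus the oscillation of $I_ty$ on $z+A$, is
controlled by (\ref{bar2}). Summing over $z$ we find
\begin{equation}\label{ext}
\langle1+|\nabla\tilde y|^2\rangle\leq C_*(1+e),
\end{equation}
where $C_*$ depends on $A$, $t$ and $\chi$, but not on $m$, $k$, $F$ or $y$.

{\it Step 2. (Strains away from zero)} Let $0<\e\leq1/C_*$, let $l$ be given by Lemma \ref{local} for
$E_2$, and set $u(x):=\fint_{x+lQ}\tilde y$. If $m$ is large and $x\in mE_1$, then $x+lQ$ is covered by
cubes $z+\overline Q$ with $z\in Z_m$. We apply the lemma to $\tilde y$ on $x+lQ$ and integrate over
$x\in mE_1$. Since $u(x)-Fx$ is $kmQ$-periodic, the definition of $\K_1$ and (\ref{ext}) give
$$c_3\K_1\K_2\,\delta(F)^2\leq c_3\K_2\big\langle1_{mE_1}\delta(\nabla u)^2\big\rangle\leq e+\e C_*(1+e)\leq2e+\e C_*.$$
Hence, given $\delta_0>0$, we can choose first $\e$ and then $m$ so that
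$$W_{E^m/m}(F)\geq\tfrac14c_3\K_1\K_2\,\delta(F)^2\quad\text{whenever }\delta(F)\geq\delta_0.$$

{\it Step 3. (Small strains)} By (\ref{low}) with $n=1$, $p=3/2$ and $\Pi=\rho_1\rho_2$, there exist
$\delta_0>0$ and a closed periodic set $E'$ with $\rho(E')\leq C\rho_1\rho_2$ such that
$$W_{E'}(F)\geq c\rho_1\rho_2\,\delta(F)^2\geq c\,\K_1\K_2\,\delta(F)^2\quad\text{whenever }\delta(F)\leq\delta_0.$$
We use Step 2 with this $\delta_0$. The set $E:=E'\cup\overline{E^m/m}$ then satisfies
$\rho(E)\leq C_4\rho_1\rho_2$ and $\K(E)\geq c_4\K_1\K_2$. \fin

\noindent{\it Proof of Theorem \ref{exponent}.} For $s\geq0$ let $b(s):=-\log\big(c_4\K^*(e^{-s}/C_4)\big)$.
This function is nondecreasing, finite by Theorem \ref{lattice}, and subadditive by Proposition
\ref{product}. By Fekete's Lemma, $b(s)/s$ has a limit $\gamma_N$ as $s\to\infty$, which is also the
limit of $\log\K^*(\rho)/\log\rho$. Theorem \ref{lattice} gives $\gamma_N\leq N/(N-1)$. Theorem
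\ref{main}, with $q=1$ and $F=I/2$, gives $\K^*(\rho)\leq C\rho^{1+\alpha}$, and so
$\gamma_N\geq1+\alpha$. \fin

\section{Application to light columns}\label{columns}

\noindent We end with a consequence of Theorem \ref{main} in which no periodicity is assumed. A
{\it column} is any measurable set $A\subset(0,1)\times\Rb^{N-1}$ of finite volume, clamped between two
rigid plates. An orientation preserving bi-Lipschitz homeomorphism $y$ of $\Rb^N$ is {\it admissible},
with shortening $h$, if $y(x)=x$ for $x_1\leq0$ and $y(x)=x-he_1$ for $x_1\geq1$. Under a compressive
load $f>0$ its total energy is
$$\mathcal I_f(y):=\int_AW(\nabla y)\,dx-fh.$$
We say that $A$ {\it carries $f$ globally} if the infimum of $\mathcal I_f$ is unchanged by adding the
constraint $h\leq1/8$. This holds, in particular, if a slightly shortened state is an absolute minimizer.

\begin{coro}
Let $W$ satisfy $(H_1)$ and let $\alpha$ be as in Theorem \ref{main}. Every column $A$ has an admissible
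deformation with shortening $1/4$ and elastic energy at most $C|A|^{1+\alpha}$. Consequently, if $A$
carries $f$ globally, then
$$|A|\geq c\,f^{1/(1+\alpha)},$$
where $c>0$ and $C$ depend only on $N$, $q$ and $C_0$.
\end{coro}

\pf The periodic set $E:=2A+\Zb^N$ has density at most $2^N|A|$. Let $y$ and $z$ be given by Theorem
\ref{main} with $F=\diag(1/2,1,\dots,1)$. Then $y(x)=Fx$ on the hyperplanes $\{x_1=z_1\}$ and
$\{x_1=z_1+1\}$, so $y$ maps the slab between them onto its image under $F$. Define
$$\tilde y(x):=\begin{cases}x&\text{if }x_1\leq z_1,\\
y(x)+\frac12z_1e_1&\text{if }z_1<x_1<z_1+1,\\
x-\frac12e_1&\text{if }x_1\geq z_1+1.\end{cases}$$
The map $x\mapsto\tilde y(2x)/2$ is admissible with $h=1/4$. Since $W(I)=0$, only the part of $2A$ in the
slab contributes to its energy. To count each point with its multiplicity, we apply the above
construction as follows. By periodicity, that contribution is $\int_Q\mathfrak m\,W(\nabla y)\,dx$, where
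$\mathfrak m(x)$ is the number of points of $(x+\Zb^N)\cap2A$ in the slab. This number need not be
bounded if $A$ is laterally unbounded, so we treat separately the cubes $U_j:=z+j+Q$,
$j\in\{0\}\times\Zb^{N-1}$, that tile the slab.

Enlarging $2A$, we replace it by an open set $A'$ of measure $\rho\leq2^{N+1}|A|$. We may assume
$0<\rho\leq1$, since otherwise $y(x)=Fx$ already has the required energy. We apply Proposition
\ref{induction} on each $U_j$ with $A'$ in place of $E$, and with $k$ and $\tau$ chosen as in the proof of
Theorem \ref{main}. The two estimates used there remain valid: $\theta_{U_j}\leq C\rho\,r_{U_j}^{-N}$
because $|A'|=\rho$, and
$$\int_Q\sum_j\int_{A'\cap U_j}r_{U_j}^{-1/2}\,dx\,dz\leq\rho\int_Qr_Q^{-1/2}\,dx.$$
Gluing the resulting maps by Remark \ref{glue} and summing over $j$, we obtain $z\in Q$ and a
homeomorphism $y$, equal to $Fx$ outside the slab, whose energy on the part of $A'$ in the slab is at
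most $C\rho^{1+\alpha}$. With this $y$ in the definition of $\tilde y$, the first assertion follows.

If $A$ carries $f$ globally, then $W\geq0$ gives
$-f/8\leq\inf\mathcal I_f\leq C|A|^{1+\alpha}-f/4$, which is the second assertion. \fin

\end{document}
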